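\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Failure of the duality of moduli]{On the failure of the duality of moduli in intermediate codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

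\begin{abstract}
We show that the moduli of $k$- and $(n-k)$-dimensional slices are dual in all euclidean $n$-cubes only when $k=1$ or $k=n-1$. For every other $k$ and every exponent, their normalized product takes all values in $(0,1]$. No positive lower bound is recovered by changing the coefficients of the slices, or by requiring the domain to be a round ball.
\end{abstract}
\maketitle

\section{Introduction and the main results}
Let $\Gamma_1$ and $\Gamma_2$ be the two families of paths that join opposite sides of a planar quadrilateral. Their moduli satisfy
\begin{equation}\label{eq:plane}
(\modd_p\Gamma_1)^{1/p}(\modd_q\Gamma_2)^{1/q}=1,
\end{equation}
where, as everywhere below, $1<p<\infty$ and $q=\frac p{p-1}$. The case $p=2$ goes back to Ahlfors and Beurling \cite{AB}. Gehring \cite{Ge} and Ziemer \cite{Z1,Z2} extended the identity to paths and separating hypersurfaces in $\R^n$. Freedman and He \cite{FH} showed that it fails in twisted solid tori, and suggested studying surfaces of other dimensions.

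Lohvansuu \cite{L} formulated the problem for cubes, where the topology is as simple as possible. Let $I=[-1,1]$, $0<k<n$ and $\ell=n-k$, and put
\[
A_0=\partial I^k\times I^\ell,\qquad B_0=I^k\times\partial I^\ell .
\]
By a \emph{cube} we mean the image $(Q,A,B)$ of $(I^n,A_0,B_0)$ under a biLipschitz automorphism of $\R^n$. The cube is \emph{smooth} if the automorphism can be chosen to be a $C^\infty$ diffeomorphism. Both $H_k(Q,A)$ and $H_\ell(Q,B)$ are infinite cyclic. The family $\Gamma_A$ consists of the images of those Lipschitz relative $k$-cycles in $Q-B$ whose class generates $H_k(Q,A)$. The family $\Gamma_B$ of $\ell$-dimensional sets is obtained by exchanging the roles of $A$ and $B$. We write
\[
\Pi_p(\Gamma,\Gamma')=(\modd_p\Gamma)^{1/p}(\modd_q\Gamma')^{1/q},
\]
where the sets of $\Gamma$ carry the measure $\Ha^k$ and those of $\Gamma'$ carry $\Ha^\ell$. See Section \ref{sec:def} for the definitions.

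The main theorem of \cite{L} states that
\begin{equation}\label{eq:upper}
\Pi_p(\Gamma_A,\Gamma_B)\leq 1
\end{equation}
for every cube, and in fact for a somewhat larger class of triples. Question 4.1 of \cite{L} asks whether equality holds. It also asks whether at least $\Pi_p(\Gamma_A,\Gamma_A^*)\geq1$. Here $\Gamma_A^*\supset\Gamma_B$ is the family of $\ell$-rectifiable sets $S\subset Q-A$ that meet every Lipschitz relative $k$-cycle with nonzero class in $H_k(Q,A)$. The range $2\leq k\leq n-2$ is recorded as open in Rajala's survey \cite[Section 3]{R}. Kangasniemi and Prywes \cite{KP} obtained an exact duality for a different modulus, defined by differential forms, but for the classical modulus their theorem gives only the upper bound. We determine the possible values of the product.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$.
\begin{enumerate}[i)]
\item If $k=1$ or $k=n-1$, then $\Pi_p(\Gamma_A,\Gamma_B)=1$ for every cube.
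\item If $2\leq k\leq n-2$, then the set of values of $\Pi_p(\Gamma_A,\Gamma_B)$ is exactly $(0,1]$. Every number in $(0,1]$ is attained by a smooth cube, and is also the value of $\Pi_p(\Gamma_A,\Gamma_A^*)$ for some smooth cube.
\end{enumerate}
\end{theorem}

Part i) is essentially classical, see \cite{Z1,Z2} and the sketch in \cite[Section 4]{L}. We include a proof for the present families. Part ii) answers both halves of Lohvansuu's question in the negative.

One might hope to restore a lower bound by enlarging the families, for instance by allowing multiples of the generators or nonorientable surfaces. This is impossible. Let $\Gamma_A^\perp$ be the family of \emph{all} subsets of $Q-A$ that meet every member of $\Gamma_A$, and define $\Gamma_B^\perp$ symmetrically. Then
\begin{equation}\label{eq:incl}
\Gamma_A\subset\Gamma_B^\perp,\qquad \Gamma_B\subset\Gamma_A^*\subset\Gamma_A^\perp .
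\end{equation}
By Lemma \ref{lem:meet} below, $\Gamma_B^\perp$ and $\Gamma_A^\perp$ contain the images of all nontrivial relative cycles of $Q-B$ and $Q-A$, respectively, with coefficients in any abelian group.

\begin{theorem}\label{thm:perp}
Let $2\leq k\leq n-2$, $1<p<\infty$ and $\varepsilon>0$. There is a smooth cube with
\[
\Pi_p(\Gamma_B^\perp,\Gamma_A^\perp)<\varepsilon .
\]
\end{theorem}

The cubes of Theorem \ref{thm:perp} are very far from convex. For the original families, however, the shape of the domain plays no role.

\begin{theorem}\label{thm:ball}
Let $2\leq k\leq n-2$, and let $Q$ be the closed unit ball, or any other image of $I^n$ under a biLipschitz automorphism of $\R^n$. There is a sequence of cubes $(Q,A_j,B_j)$ such that for every $1<p<\infty$
\[
\Pi_p(\Gamma_{A_j},\Gamma_{B_j})\leq\Pi_p(\Gamma_{A_j},\Gamma_{A_j}^*)\longrightarrow0 .
\]
\end{theorem}

Counting surfaces with multiplicity can only decrease their modulus, so Theorems \ref{thm:perp} and \ref{thm:ball} also hold under that convention, which is used in \cite{KP}.

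These results are akin to the systolic freedom discovered by Gromov, see \cite{BK}. There one is free to choose the Riemannian metric and the manifold has nontrivial topology, whereas here the metric is euclidean and $Q$ is a ball. The proof of Theorem \ref{thm:perp} uses an integral version of the concatenated Steane code \cite{St}. The idea of turning quantum codes into manifolds with systolic freedom is due to Freedman and Hastings \cite{FHa}, although our construction is different from theirs. The Fano plane, which underlies the Steane code, is also a classical obstruction to the discrete width-length inequality \cite{Le}. The proof of Theorem \ref{thm:ball} starts from the half twist of Freedman and He \cite{FH}.

We prove Theorem \ref{thm:perp} in Section \ref{sec:perp}, Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:ball} in Section \ref{sec:ball}. In Section \ref{sec:last} we settle a question of \cite{L} on capacities.

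\section{Definitions}\label{sec:def}
Points of $\R^n$ are written as $(x,y)\in\R^k\times\R^\ell$. We denote open balls by $\B(z,r)$, open $r$-neighborhoods by $N_r(E)$, the maximum norm by $|\cdot|_\infty$ and Lebesgue outer measure by $|E|$. The letters $C$ and $c$ stand for positive constants that depend only on $n$.

\subsection{Homology}
Chains are singular chains with Lipschitz simplices. They have integer coefficients unless stated otherwise. The \emph{image} $|\sigma|$ of a chain $\sigma$ is the union of the images of the simplices that occur in it with nonzero coefficient. Lipschitz and singular homology agree for the pairs $(Q,A)$ and $(Q,B)$ \cite[Lemma 2.1]{L}, and we do not distinguish between them. The following is \cite[Lemma 3.5]{L} with general coefficients.

\begin{lemma}\label{lem:meet}
Let $G$ be an abelian group. Let $\sigma'$ be an $\ell$-chain in $Q-A$ with coefficients in $G$, which is a cycle relative to $B$ and has nonzero class in $H_\ell(Q,B;G)\simeq G$. Then $|\sigma'|$ meets every $S\in\Gamma_A$. The same holds with the roles of $A$ and $B$ exchanged.
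\end{lemma}
\begin{proof}
We may assume that the cube is $(I^n,A_0,B_0)$. Let $S=|\sigma|$, where $\sigma$ is a generating cycle in $Q-B$. The difference map $u(z,z')=z-z'$ is a map of pairs
\[
(Q-B,A-B)\times(Q-A,B-A)\to(\R^n,\R^n-\{0\}).
\]
The two factors are homotopy equivalent to $(Q,A)$ and $(Q,B)$ by inclusion. Hence the class of $u_*(\sigma\times\sigma')$ in $H_n(\R^n,\R^n-\{0\};G)\simeq G$ can be computed with multiples of $I^k\times\{0\}$ and $\{0\}\times I^\ell$. It equals $\pm[\sigma']\neq0$. If the images were disjoint, this chain would lie in $\R^n-\{0\}$ and its class would vanish.
\end{proof}

The inclusions \eqref{eq:incl} follow from this lemma and the definitions.

\subsection{Modulus}
Let $\Gamma$ be a family of subsets of $\R^n$, each carrying the measure $\Ha^j$. A Borel function $\rho\geq0$ is \emph{admissible} for $\Gamma$ if $\int_S\rho\,d\Ha^j\geq1$ for all $S\in\Gamma$. The integral is taken against the Borel measure $E\mapsto\Ha^j(S\cap E)$, so $S$ need not be measurable. The \emph{$p$-modulus} $\modd_p\Gamma$ is the infimum of $\|\rho\|_p^p$ over admissible $\rho$. It increases with the family.

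\begin{lemma}\label{lem:inv}
Let $\Pi$ be any of $\Pi_p(\Gamma_A,\Gamma_B)$, $\Pi_p(\Gamma_A,\Gamma_A^*)$ and $\Pi_p(\Gamma_B^\perp,\Gamma_A^\perp)$. Then $\Pi=1$ for $(I^n,A_0,B_0)$. Similarities preserve $\Pi$, and a $K$-biLipschitz automorphism of $\R^n$ changes $\Pi$ by a factor between $K^{-2n}$ and $K^{2n}$.
\end{lemma}
\begin{proof}
In the standard cube every $S\in\Gamma_B^\perp$ meets $\{x\}\times I^\ell$ for all $x\in(-1,1)^k$, so $\Ha^k(S)\geq2^k$. Thus $(\modd_p\Gamma_B^\perp)^{1/p}\leq2^{n/p-k}$. H\"older's inequality and Fubini's theorem on the slices $I^k\times\{y\}$ give $(\modd_p\Gamma_A)^{1/p}\geq2^{n/p-k}$. The other families are treated in the same way, and $n/p-k+n/q-\ell=0$. This identity also gives the invariance under similarities.

A $K$-biLipschitz map $f$ carries each family to the corresponding family of the image cube. If $\rho$ is admissible for $\Gamma$, then $K^j\rho\circ f^{-1}$ is admissible for $f\Gamma$ and has norm at most $K^{j+n/p}\|\rho\|_p$. This gives the last claim.
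\end{proof}

\subsection{Translations and isotopies}
We need two standard facts.

\begin{lemma}\label{lem:transl}
Let $0<j<n$ and let $P$ be a bounded subset of an affine $(n-j)$-plane with $\diam P>0$. Then for every $E\subset\R^n$
\[
|\{v\in\R^n: E\cap(P+v)\neq\emptyset\}|\leq C(\diam P)^{n-j}\,\Ha^j(E).
\]
If $P$ is a compact polyhedron of dimension at most $n-j$, the left side is at most $C_P\Ha^j(E)$, with $C_P$ depending on $P$.
\end{lemma}
\begin{proof}
Cover $E$ by sets $E_i$ of diameters $\delta_i\leq\diam P$. The vectors $v$ for which $P+v$ meets $E_i$ lie within $\delta_i$ of a translate of $-P$. They form a set of measure at most $C(\diam P)^{n-j}\delta_i^j$. Sum over $i$ and take the infimum over covers. For a polyhedron, sum over its simplices.
\end{proof}

\begin{lemma}\label{lem:swell}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain, let $U\subset\Omega$ be open and nonempty, and let $\delta>0$. There is a smooth isotopy $(\Phi_\tau)_{0\leq\tau\leq1}$ of $\R^n$, supported in a compact subset of $\Omega$, such that $\Phi_0=\mathrm{id}$ and $|\Omega-\Phi_1(U)|<\delta$.
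\end{lemma}
\begin{proof}
Choose finitely many disjoint closed balls in $\Omega$ that cover all but $\delta/2$ of its measure. Since $\Omega$ is connected and $n\geq2$, a compactly supported isotopy of $\Omega$ moves distinct points of $U$ to the centers of these balls. The image of $U$ then contains a small ball around each center. Expand these small balls radially inside the large ones until less than $\delta/2$ of the measure of the large balls is left uncovered.
\end{proof}

\section{Proof of Theorem \ref{thm:perp}}\label{sec:perp}
In this section $k,\ell\geq2$. Let
\begin{align*}
W_A&=\R^k\times(-1,1)^\ell, & \hat A&=W_A\cap\{|x|_\infty\geq1\},\\
W_B&=(-1,1)^k\times\R^\ell, & \hat B&=W_B\cap\{|y|_\infty\geq1\}.
\end{align*}
The flat slices $2I^k\times\{0\}$ and $\{0\}\times2I^\ell$ generate $H_k(W_A,\hat A)$ and $H_\ell(W_B,\hat B)$.

Fix an integer $\nu\geq1$ and put $N=7^\nu$ and $d=3^\nu$. The proof rests on two polyhedra that cross at only $N$ points, although each of them still carries a generator after any $d-1$ of these points are removed. Note that $N$ is much smaller than $d^2$.

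\begin{proposition}\label{prop:XY}
There are compact polyhedra $X\subset W_A$ and $Y\subset W_B$, of dimensions $k$ and $\ell$, with the following properties.
\begin{enumerate}[i)]
\item $X\cap Y$ consists of $N$ points $z_1,\dots,z_N$. Near $z_i$ the set $X$ coincides with $z_i+(\R^k\times\{0\})$, and $Y$ with $z_i+(\{0\}\times\R^\ell)$.
\item Let $E\subset\{1,\dots,N\}$ have fewer than $d$ elements. Then there is a chain $\sigma_E$ in $X-\{z_i:i\in E\}$ that has its boundary in $\{|x|_\infty=2\}$ and generates $H_k(W_A,\hat A)$. There is also a chain $\sigma'_E$ in $Y-\{z_i:i\in E\}$ that has its boundary in $\{|y|_\infty=2\}$ and generates $H_\ell(W_B,\hat B)$.
\end{enumerate}
\end{proposition}

The proposition is proved in Subsection \ref{sub:lemmas}. We first use it to build the cube. The idea is to push the complement of $I^n$ along $X$ and $Y$ until it fills almost all of their neighborhoods, except near the crossings.

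Consider the boxes
\[
V_A=(-\tfrac32,\tfrac32)^k\times(-1,1)^\ell,\qquad V_B=(-1,1)^k\times(-\tfrac32,\tfrac32)^\ell .
\]
A polyhedron of codimension at least two does not disconnect a domain. We can therefore add finitely many polygonal arcs in $V_A-Y$ to $X\cap\{|x|_\infty\leq\frac54\}$, and obtain a compact polyhedron $X'\subset V_A$ such that $X'-\{z_1,\dots,z_N\}$ is connected and $X'\not\subset I^n$. In the same way we add arcs in $V_B-(X\cup X')$ to $Y\cap\{|y|_\infty\leq\frac54\}$ and obtain $Y'\subset V_B$ with the corresponding properties. The sets $X\cup X'$ and $Y\cup Y'$ still meet only at the points $z_i$, and near these points they coincide with $X$ and $Y$.

For $0<r<\frac14$ let $G_i=\B(z_i,4r)$ and
\[
\Omega_A=N_r\Big(X'-\bigcup_i\B(z_i,3r)\Big),\qquad
\Omega_B=N_r\Big(Y'-\bigcup_i\B(z_i,3r)\Big).
\]
Fix $r$ so small that the following hold.
\begin{enumerate}[(a)]
\item The balls $G_i$ are disjoint, and $X\cup X'$ and $Y\cup Y'$ are flat discs in each of them. The chains $\sigma_E$ and $\sigma_E'$ avoid $G_i$ whenever $i\in E$.
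\item $N_r(X)\subset W_A$, $N_r(Y)\subset W_B$, $\Omega_A\subset V_A$ and $\Omega_B\subset V_B$.
\item $\Omega_A$ and $\Omega_B$ are connected, and neither is contained in $I^n$.
\item $\Omega_A\cap\Omega_B=\Omega_A\cap N_r(Y)=\Omega_B\cap N_r(X)=\emptyset$.
\end{enumerate}
For (c), note that $X'-\{z_1,\dots,z_N\}$ retracts onto $X'-\bigcup_i\B(z_i,3r)$, and likewise for $Y'$. For (d), note that the crossings are orthogonal, and that away from them $X\cup X'$ and $Y\cup Y'$ are at positive distance.

Let $\delta>0$. Apply Lemma \ref{lem:swell} to $\Omega_A$ with $U=\Omega_A-I^n$, and to $\Omega_B$ with $U=\Omega_B-I^n$. The two isotopies have disjoint supports. Let $\Phi_\tau$ be their composition, put $\Phi=\Phi_1$, and let $(Q,A,B)$ be the image of $(I^n,A_0,B_0)$ under $\Phi$. This is a smooth cube, and
\begin{equation}\label{eq:thin}
|Q\cap\Omega_A|<\delta,\qquad|Q\cap\Omega_B|<\delta,\qquad Q\subset I^n\cup\Omega_A\cup\Omega_B .
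\end{equation}

\begin{lemma}\label{lem:hit}
Let $|v|<r$ and $\#E<d$. Every set in $\Gamma_A^\perp$ meets $|\sigma_E|+v$, and every set in $\Gamma_B^\perp$ meets $|\sigma'_E|+v$.
\end{lemma}
\begin{proof}
The two claims are symmetric. The translate $\sigma$ of $\sigma_E$ by $v$ generates $H_k(W_A,\hat A)$. By (b) and (d) it lies in $W_A-\Omega_B$, and its boundary lies outside $\Omega_A\cup\Omega_B$. The maps $\Phi_\tau^{-1}$ preserve $W_A-\Omega_B$ and fix the boundary of $\sigma$ pointwise. Hence $\Phi^{-1}_*\sigma$ also generates $H_k(W_A,\hat A)$.

The nearest point projection $P:\R^n\to I^n$ maps $W_A$ into $I^n-B_0$ and $\hat A$ into $A_0$, and it induces an isomorphism $H_k(W_A,\hat A)\to H_k(I^n,A_0)$. So the image $S$ of the chain $(\Phi\circ P\circ\Phi^{-1})_*\sigma$ belongs to $\Gamma_A$. The map $\Phi\circ P\circ\Phi^{-1}$ fixes $Q$ and sends $|\sigma|-Q$ into $A$. Thus $S\subset|\sigma|\cup A$. A set in $\Gamma_A^\perp$ meets $S$ and avoids $A$, so it meets $|\sigma|$.
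\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perp}]
Let $S\in\Gamma_B^\perp$. Let $P_i=Y\cap\B(z_i,3r)$, which is a flat $\ell$-disc, and put
\begin{align*}
T_0&=\{v: S\cap\Omega_B\cap(Y+v)\neq\emptyset\},\\
T_i&=\{v: S\cap G_i\cap(P_i+v)\neq\emptyset\},\qquad 1\leq i\leq N.
\end{align*}
We claim that every $v\in\B(0,r)-T_0$ belongs to at least $d$ of the sets $T_1,\dots,T_N$. Suppose instead that $E=\{i\geq1:v\in T_i\}$ has fewer than $d$ elements. By Lemma \ref{lem:hit} there is $w\in|\sigma'_E|\subset Y$ with $w+v\in S$. The point $w+v$ is not in $\Omega_B$, because $v\notin T_0$, and it is not in $\Omega_A$, by (d). So $w+v\in I^n$ by \eqref{eq:thin}, and therefore $w\in Y'$. Since $w+v\notin\Omega_B$, the definition of $\Omega_B$ now forces $w\in P_i$ for some $i$. Then $v\in T_i$, so $i\in E$. But for $i\in E$ the chain $\sigma'_E$ avoids $G_i$. This contradiction proves the claim.

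Replace the sets $T_i$ by measurable hulls and integrate over $v$. The claim and Lemma \ref{lem:transl} give
\begin{align*}
|\B(0,r)|&\leq|T_0|+\frac1d\sum_{i=1}^N|T_i|\\
&\leq C_Y\Ha^k(S\cap\Omega_B)+\frac{Cr^\ell}{d}\sum_{i=1}^N\Ha^k(S\cap G_i).
\end{align*}
Hence the function
\[
\rho=M\chi_{Q\cap\Omega_B}+\frac{C}{d\,r^k}\sum_{i=1}^N\chi_{G_i}
\]
is admissible for $\Gamma_B^\perp$, where $M$ depends on $Y$ and $r$ but not on $\delta$. The same argument applies to $\Gamma_A^\perp$, with a constant $M'$ that depends on $X$ and $r$. By \eqref{eq:thin},
\begin{align*}
(\modd_p\Gamma_B^\perp)^{1/p}&\leq M\delta^{1/p}+Cd^{-1}N^{1/p}r^{n/p-k},\\
(\modd_q\Gamma_A^\perp)^{1/q}&\leq M'\delta^{1/q}+Cd^{-1}N^{1/q}r^{n/q-\ell}.
\end{align*}
As $\delta\to0$, the product of the right sides tends to $C^2N/d^2=C^2(7/9)^\nu$. It remains to choose first $\nu$ large and then $\delta$ small.
\end{proof}

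\subsection{Combinatorial and topological lemmas}\label{sub:lemmas}
We now prove Proposition \ref{prop:XY}. The multiplicities of the cycles at the crossings come from the first lemma, and the second lemma is used to construct $X$ once $Y$ is known.

\begin{lemma}\label{lem:code}
There are a set $\cT\subset\{0,1\}^N$ that contains $(1,\dots,1)$, and finite sets $\cX,\cY\subset\Z^N$, such that
\begin{enumerate}[i)]
\item every $\eta\in\cY$ can be written as $\sum_{t\in\cT}m_tt$ with $m_t\in\Z$ and $\sum_tm_t=1$;
\item $\xi\cdot t=1$ for all $\xi\in\cX$ and $t\in\cT$;
\item for every set $E$ of fewer than $d$ coordinates, some $\xi\in\cX$ and some $\eta\in\cY$ vanish on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct sets $\cT_\nu,\cX_\nu,\cY_\nu$ by induction on $\nu$. For $\nu=1$, view vectors of $\Z^7$ as functions of $a\in\{0,1\}^3-\{0\}$. Let $\cT_1$ consist of the four functions $1$ and $1-a_i$. Let $\cY_1$ consist of the functions $1-a_i$ and $1-a_i-a_j$ with $i\neq j$. Let $\cX_1$ consist of the functions $-(-1)^{a_1+a_2+a_3}\eta(a)$ with $\eta\in\cY_1$.

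Property i) is clear. The sum of $(-1)^{a_1+a_2+a_3}g(a)$ over $\{0,1\}^3$ vanishes for every polynomial $g$ of degree at most two. Taking $g=\eta t$ gives $\xi\cdot t=\eta(0)t(0)=1$, which is ii). If two points $a,a'$ both have a $1$ in position $i$, then $1-a_i$ vanishes at both. Otherwise, choose $i$ and $j$ with $a_i=a'_j=1$, and then $1-a_i-a_j$ vanishes at both. This gives iii).

For $u\in\Z^7$ and $w^1,\dots,w^7\in\Z^{7^\nu}$ form the vector
\begin{equation}\label{eq:concat}
(u_1w^1,\dots,u_7w^7)\in\Z^{7^{\nu+1}}.
\end{equation}
Let $\cT_{\nu+1}$ consist of all such vectors with $u\in\cT_1$ and $w^i\in\cT_\nu$, and define $\cX_{\nu+1}$ and $\cY_{\nu+1}$ in the same way. Property i) persists because \eqref{eq:concat} is affine in each of its eight arguments separately. Property ii) persists because $\sum_iu_i\tilde u_i\,(w^i\cdot\tilde w^i)=u\cdot\tilde u$ whenever all $w^i\cdot\tilde w^i=1$. Finally, if $\#E<3^{\nu+1}$, then at most two of the seven blocks contain $3^\nu$ or more elements of $E$. Choose $u$ vanishing on these blocks. In each of the other blocks choose $w^i$ vanishing on $E$.
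\end{proof}

Choose disjoint closed axis-parallel cubes $K_1,\dots,K_N\subset(-1,1)^\ell$ with centers $y_i$, and put $z_i=(0,y_i)$. Choose distinct vectors $v_t\in\R^k$, $t\in\cT$, of length $\frac12$. This is possible since $k\geq2$. Using the distance in the maximum norm, define
\[
h_t(y)=\min\Big\{1,\dist\Big(y,\bigcup_{t_i=1}K_i\Big)\Big\},\qquad
Y_t=\{(h_t(y)v_t,y):y\in2I^\ell\},
\]
and let $Y=\bigcup_tY_t$. The functions $h_t$ are piecewise affine, so $Y$ is a polyhedron in $W_B$. For $t\neq t'$ we have
\begin{equation}\label{eq:sheets}
Y_t\cap Y_{t'}=\{0\}\times\bigcup_{t_i=t'_i=1}K_i .
\end{equation}
Near $z_i$ the set $Y$ coincides with $\{0\}\times K_i$, and $z_i\in Y_t$ if and only if $t_i=1$.

\begin{lemma}\label{lem:inj}
The map
\[
H_k(W_A,W_A-Y)\to\bigoplus_{t\in\cT}H_k(W_A,W_A-Y_t)
\]
induced by the inclusions is injective.
\end{lemma}
\begin{proof}
Write $H_j(F)$, in this proof only, for $H_j(W_A,W_A-F)$. We add the sheets one at a time. If $F$ is a union of sheets other than $Y_t$, the relative Mayer--Vietoris sequence contains
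\[
H_{k+1}(F\cap Y_t)\to H_k(F\cup Y_t)\to H_k(F)\oplus H_k(Y_t).
\]
By \eqref{eq:sheets}, $F\cap Y_t$ is a finite disjoint union of compact convex subsets of $W_A$. By excision, $H_j(F\cap Y_t)=0$ for $j\neq n$. Since $\ell\geq2$ we have $k+1<n$, so the second map is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:XY}]
Triangulate $2I^\ell$ so that the cubes $K_i$ are subcomplexes and every $h_t$ is affine on the simplices. The graph maps then turn the sheets $Y_t$ into chains, each of which is homologous to $\{0\}\times2I^\ell$ in $(W_B,\hat B)$. For $\eta=\sum_tm_tt\in\cY$ as in Lemma \ref{lem:code}, let $\sigma'_\eta=\sum_tm_tY_t$. This chain generates $H_\ell(W_B,\hat B)$, since $\sum_tm_t=1$, and its boundary lies in $\{|y|_\infty=2\}$. The simplices of $\{0\}\times K_i$ occur in it with coefficient $\eta_i$. So $\sigma'_\eta$ avoids $z_i$ when $\eta_i=0$.

Let $D_0=2I^k\times\{0\}$. For $1\leq i\leq N$ let $D_i\subset\R^k\times\{y_i\}$ be a $k$-cube centered at $z_i$, so small that $D_i\cap Y=\{z_i\}$. We regard these as affine chains oriented like $\R^k$. Their boundaries avoid $Y$. The homeomorphism $(x,y)\mapsto(x-h_t(y)v_t,y)$ of $W_A$ flattens $Y_t$. It identifies $H_k(W_A,W_A-Y_t)$ with $\Z$ in such a way that $[D_0]=1$ and $[D_i]=t_i$.

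Let $\xi\in\cX$. The chain $D_0-\sum_i\xi_iD_i$ has class $1-\xi\cdot t=0$ in each of these groups. By Lemma \ref{lem:inj},
\[
D_0-\sum_{i=1}^N\xi_iD_i=\partial b_\xi+e_\xi
\]
for some singular chains $b_\xi$ in $W_A$ and $e_\xi$ in $W_A-Y$. Both sets are open. After subdividing all chains sufficiently often and replacing each simplex by the affine one with the same vertices, we may assume that $b_\xi$ and $e_\xi$ are affine chains. Put
\[
\sigma_\xi=\sum_{i=1}^N\xi_iD_i+e_\xi=D_0-\partial b_\xi,\qquad
X=\bigcup_{i=1}^ND_i\cup\bigcup_{\xi\in\cX}|e_\xi| .
\]
Then $\sigma_\xi$ generates $H_k(W_A,\hat A)$, has the same boundary as $D_0$, and avoids $z_i$ when $\xi_i=0$. Property i) holds because the compact sets $|e_\xi|$ avoid $Y$. Property ii) follows from Lemma \ref{lem:code} iii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\begin{proof}[Proof of ii)]
By \eqref{eq:upper} and Lemma \ref{lem:inv}, all values of $\Pi_p(\Gamma_A,\Gamma_B)$ lie in $(0,1]$. Given $\varepsilon>0$, let $\Phi_\tau$ be the isotopy constructed in Section \ref{sec:perp}, and consider the images of $(I^n,A_0,B_0)$ under $\Phi_\tau$. The biLipschitz constant of $\Phi_\tau\circ\Phi_{\tau'}^{-1}$ tends to $1$ as $\tau'\to\tau$. By Lemma \ref{lem:inv}, both $\Pi_p(\Gamma_A,\Gamma_B)$ and $\Pi_p(\Gamma_A,\Gamma_A^*)$ are continuous in $\tau$ and equal $1$ at $\tau=0$. By \eqref{eq:incl} they are less than $\varepsilon$ at $\tau=1$. Hence each takes every value in $[\varepsilon,1]$.
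\end{proof}

\begin{proof}[Proof of i)]
By symmetry we may assume that $k=1$. In view of \eqref{eq:upper}, it suffices to show that $\|\rho\|_p\|\rho'\|_q\geq1$ whenever $\rho\in L^p$ is admissible for $\Gamma_A$ and $\rho'\in L^q$ is admissible for $\Gamma_B$. By the Vitali--Carath\'eodory theorem we may assume that $\rho$ is lower semicontinuous.

Let $f$ be a biLipschitz map defining the cube, and let $A^\pm=f(\{\pm1\}\times I^{n-1})$. For $z\in Q-B$ put
\[
u(z)=\min\Big\{1,\inf_\gamma\int_\gamma\rho\,ds\Big\},
\]
where $\gamma$ runs over the Lipschitz paths in $Q-B$ from $A^-$ to $z$. Then $u=0$ on $A^--B$, and $u=1$ on $A^+-B$ by admissibility. The sets $\{u<t\}$ are $\sigma$-compact, by the Arzel\`a--Ascoli theorem and the lower semicontinuity of $\gamma\mapsto\int_\gamma\rho\,ds$. So $u$ is a Borel function with upper gradient $\rho$ in $Q-B$. Consequently $u\in W^{1,p}(\operatorname{int}Q)$ and $|\nabla u|\leq\rho$ almost everywhere, see \cite[Section 7.4]{HKST}. Moreover, $u\circ f$ is absolutely continuous on almost every segment $I\times\{y\}$, so its traces on the two faces of $A_0$ are $0$ and $1$.

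Choose piecewise affine functions $w_j$ on $I^n$ that equal $0$ and $1$ on these faces and converge to $u\circ f$ in $W^{1,p}$. Then $u_j=w_j\circ f^{-1}$ converges to $u$ in $W^{1,p}(\operatorname{int}Q)$. For all but finitely many $t\in(0,1)$, the level set $w_j^{-1}(t)$ is a polyhedral cycle relative to $B_0$ that avoids $A_0$. The region $\{w_j\leq t\}$ is a relative homology between this cycle and the face $\{-1\}\times I^{n-1}$. Hence $u_j^{-1}(t)\in\Gamma_B$, and the coarea formula gives
\[
1\leq\int_0^1\int_{u_j^{-1}(t)}\rho'\,d\Ha^{n-1}\,dt\leq\int_Q\rho'|\nabla u_j|\,d\Ha^n\leq\|\rho'\|_q\|\nabla u_j\|_p .
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}}\label{sec:ball}
Let $L$ be a large integer and put $m=L^2$. By Lemma \ref{lem:inv} it suffices to construct a cube $(Q,A,B)$ in which $Q$ is a euclidean cube and
\begin{equation}\label{eq:goal}
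\Pi_p(\Gamma_A,\Gamma_A^*)\leq CL^{-1/p}\qquad\text{for all }1<p<\infty .
\end{equation}
We first work in dimension four. The set $B$ will be a solid torus that runs along both sides of a wide M\"obius band, and the band will be folded so that it fits into a narrow tube.

Let $\gamma:[-m,m]\to\C$ be a smooth serpentine arc, parametrized by arc length, with $\gamma(-s)=-\gamma(s)$ and $\gamma'(0)=1$. It runs back and forth along horizontal segments of length about $L$. Consecutive segments are at distance $100$, and are joined by congruent turns of curvature at most $\frac1{10}$. There are $O(L)$ segments. Thus
\[
e(s,h)=\gamma(s)+ih\gamma'(s)
\]
embeds $[-m,m]\times[-3,3]$ into a disc $\{|w|<C_0L\}$, with $C_0$ an absolute constant. The differential of $e$ and its inverse are bounded by $2$, and $e(-s,-h)=-e(s,h)$.

For $\theta\in\R$ and $|w|\leq3C_0L$ define points of $\C\times\R=\R^3$ by
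\begin{align*}
F(\theta,w)&=\big((m+\operatorname{Re}w)\exp(2\pi i\theta/m),\ \operatorname{Im}w\big),\\
\Psi(\theta,s,h)&=F\big(\theta,\ \exp(\pi i\theta/m)\,e(s,h)\big).
\end{align*}
For large $L$, the differentials of $F$ and $\Psi$ and their inverses are bounded by absolute constants. The map $F$ is injective up to the period $m$ in $\theta$, and $\Psi$ is injective up to the relation
\begin{equation}\label{eq:twist}
\Psi(\theta+m,s,h)=\Psi(\theta,-s,-h).
\end{equation}

Let $J=[-2m,2m]$ and $Q^4=J^3\times[0,4m]$, and denote the last coordinate by $t$. Choose a smooth convex body $\Delta\subset(-m,m)\times(0,3)$ whose interior contains $[-\frac m2,\frac m2]\times[1,2]$. Let
\[
B^4=\Psi(\R\times\Delta)\times\{0\},
\]
and let $A^4$ be the closure of $\partial Q^4-B^4$. The set $B^4$ is a smooth solid torus in the interior of a face of $Q^4$. It is a tubular neighborhood of the curve
\[
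\theta\mapsto\Psi(\theta,0,\tfrac32)=F\big(\theta,\tfrac32i\exp(\pi i\theta/m)\big),\qquad0\leq\theta\leq2m,
\]
which is a $(2,1)$ torus knot and hence unknotted. Any two smooth unknotted solid tori in the $3$-sphere are related by a diffeomorphism of the sphere. So there is a biLipschitz map $\partial I^4\to\partial Q^4$ that takes $I^2\times\partial I^2$ onto $B^4$. Its radial extension shows that $(Q^4,A^4,B^4)$ is a cube with $k=\ell=2$.

For general $k,\ell\geq2$ we take the product with intervals:
\begin{align*}
Q&=Q^4\times J^{k-2}\times J^{\ell-2},\\
A&=(A^4\times J^{k-2}\times J^{\ell-2})\cup(Q^4\times\partial J^{k-2}\times J^{\ell-2}),\\
B&=(B^4\times J^{k-2}\times J^{\ell-2})\cup(Q^4\times J^{k-2}\times\partial J^{\ell-2}).
\end{align*}
This is again a cube, and $Q$ is a euclidean cube of side $4m$. The additional coordinates are denoted by $x'\in J^{k-2}$ and $y'\in J^{\ell-2}$. Below we use the following fact: if a Borel set $U$ splits into countably many Borel pieces on each of which a map $g$ is $C$-Lipschitz, then $\Ha^j(g(S\cap U))\leq C^j\Ha^j(S\cap U)$ for every $S$.

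\begin{lemma}\label{lem:a}
$(\modd_p\Gamma_A)^{1/p}\leq Cm^{1-k}m^{(n-2)/p}$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the $2m$-periodic function with $\varphi(\theta)=\frac m2-|\theta|$ on $[-m,m]$. Then $\varphi(\theta+m)=-\varphi(\theta)$. For $\alpha\in\R/2m\Z$ and $1<\lambda<2$ let
\[
Y_{\alpha,\lambda}=\big\{\big(\Psi(\theta,\varphi(\theta-\alpha),h),t\big):0\leq\theta\leq m,\ h^2+t^2=\lambda^2,\ t\geq0\big\}.
\]
By \eqref{eq:twist} this is a Lipschitz M\"obius band in $Q^4-A^4$. Its boundary is the curve $\theta\mapsto(\Psi(\theta,\varphi(\theta-\alpha),\lambda),0)$, $0\leq\theta\leq2m$, which generates $H_1(B^4)$. So the band is nontrivial in $H_2(Q^4,B^4;\Z/2)$. For $x'$ in the interior of $J^{k-2}$, the product $Y_{\alpha,\lambda}\times\{x'\}\times J^{\ell-2}$ is then a nontrivial cycle in $H_\ell(Q,B;\Z/2)$ that avoids $A$. By Lemma \ref{lem:meet}, every $S\in\Gamma_A$ meets all these products.

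The products lie in
\[
U=\Psi\big([0,m)\times[-m,m]\times[-3,3]\big)\times[0,2]\times J^{n-4},
\]
and $|U|\leq Cm^{n-2}$. In the coordinates $(\theta,s,h,t,x',y')$ of $U$, define two maps into $(\R/2m\Z)\times\R\times\R^{k-2}$ by
\[
g_\pm=\Big(\theta\pm\big(\tfrac m2-s\big),\ \sqrt{h^2+t^2},\ x'\Big).
\]
They are $C$-Lipschitz on small pieces of $U$. If $s=\varphi(\theta-\alpha)$, then $\alpha=\theta\pm(\frac m2-s)$ modulo $2m$ for one choice of sign. Thus $g_+(S\cap U)\cup g_-(S\cap U)$ contains every parameter $(\alpha,\lambda,x')$. The parameters form a set of measure $2m(4m)^{k-2}$, so $\Ha^k(S\cap U)\geq cm^{k-1}$. Hence $Cm^{1-k}\chi_U$ is admissible for $\Gamma_A$.
\end{proof}

\begin{lemma}\label{lem:b}
$(\modd_q\Gamma_A^*)^{1/q}\leq Cm^{1-\ell}L^{-1}(m^{n-3}L^3)^{1/q}$.
\end{lemma}
\begin{proof}
For $0\leq\theta<m$ and $2C_0L<R<3C_0L$ consider the hemisphere
\[
X_{\theta,R}=\{(F(\theta,w),t):|w|^2+t^2=R^2,\ t\geq0\}.
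\]
Its boundary lies in $A^4$ and has linking number $\pm2$ with the core of $B^4$. So its class in $H_2(Q^4,A^4)\simeq H_1(A^4)$ is nonzero. The class of $X_{\theta,R}\times J^{k-2}\times\{y'\}$ in $H_k(Q,A)$ is therefore nonzero as well, and every $S\in\Gamma_A^*$ meets all these products.

The products lie in
\[
U'=F\big([0,m)\times\{|w|\leq3C_0L\}\big)\times[0,3C_0L]\times J^{n-4},
\]
and $|U'|\leq Cm^{n-3}L^3$. The map $(\theta,\sqrt{|w|^2+t^2},y')$ is $C$-Lipschitz on small pieces of $U'$. It takes $S\cap U'$ onto a set that contains every parameter $(\theta,R,y')$, so $\Ha^\ell(S\cap U')\geq cm^{\ell-1}L$. Hence $Cm^{1-\ell}L^{-1}\chi_{U'}$ is admissible for $\Gamma_A^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Multiply the estimates of Lemmas \ref{lem:a} and \ref{lem:b} and substitute $m=L^2$. The exponent of $L$ is
\[
2-2k+\frac{2n-4}p+1-2\ell+\frac{2n-3}q=-\frac1p .
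\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Capacity and related open problems}\label{sec:last}
In \cite[Section 4]{L} the capacity $\capp_p\Gamma_A$ is defined as the infimum of $\int_QJ_u^p\,d\Ha^n$ over Lipschitz maps $u:(Q,A)\to(\bar U,\partial U)$ that induce an isomorphism on $H_k$. Here $J_u$ is the coarea jacobian, and $U\subset\R^k$ is a domain of measure one such that $(\bar U,\partial U)$ is homeomorphic to a closed ball and its boundary. It is shown there that $\modd_p\Gamma_A\leq\capp_p\Gamma_A$, and the reverse inequality is left open. It fails, even up to a constant.

\begin{corollary}
Let $2\leq k\leq n-2$, $1<p<\infty$ and $\varepsilon>0$. There is a smooth cube with $\modd_p\Gamma_A<\varepsilon^p\capp_p\Gamma_A$.
\end{corollary}
\begin{proof}
Let $u$ be as above and let $z\in U$. Since $H_k(\bar U-\{z\},\partial U)=0$, we have $z\in u(S)$ for every $S\in\Gamma_A$. Thus $u^{-1}(z)\in\Gamma_A^\perp$. If $\rho$ is admissible for $\Gamma_A^\perp$, the coarea formula gives $1\leq\int_Q\rho J_u\,d\Ha^n\leq\|\rho\|_q\|J_u\|_p$. Hence
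\[
(\capp_p\Gamma_A)^{1/p}(\modd_q\Gamma_A^\perp)^{1/q}\geq1 .
\]
For the cube of Theorem \ref{thm:perp} we have $\Pi_p(\Gamma_A,\Gamma_A^\perp)<\varepsilon$, and the claim follows.
\end{proof}

We have not been able to combine Theorems \ref{thm:perp} and \ref{thm:ball}. The proof of Lemma \ref{lem:a} uses that the members of $\Gamma_A$ represent an odd class, while Lemma \ref{lem:b} uses cycles of even class. The construction of Section \ref{sec:perp} does not depend on parity, but it needs a complicated domain.

\begin{question}
Suppose $2\leq k\leq n-2$ and $Q$ is the unit ball. Can $\Pi_p(\Gamma_B^\perp,\Gamma_A^\perp)$ be made arbitrarily small by the choice of $A$ and $B$?
\end{question}

Equality holds in \eqref{eq:upper} for the product cubes of \cite[Section 4]{L}. It would be interesting to describe all cubes for which it holds when $2\leq k\leq n-2$.

\begin{thebibliography}{99}
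\bibitem{AB} L. Ahlfors and A. Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. 83 (1950), 101--129.
\bibitem{BK} I. Babenko and M. Katz, \emph{Systolic freedom of orientable manifolds}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 787--809.
\bibitem{FHa} M. Freedman and M. B. Hastings, \emph{Building manifolds from quantum codes}, Geom. Funct. Anal. 31 (2021), 855--894.
\bibitem{FH} M. H. Freedman and Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. 134 (1991), 189--229.
\bibitem{Ge} F. W. Gehring, \emph{Extremal length definitions for the conformal capacity of rings in space}, Michigan Math. J. 9 (1962), 137--150.
\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.
\bibitem{KP} I. Kangasniemi and E. Prywes, \emph{On the moduli of Lipschitz homology classes}, arXiv:2208.14517.
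\bibitem{Le} A. Lehman, \emph{On the width-length inequality}, Math. Programming 17 (1979), 403--417.
\bibitem{L} A. Lohvansuu, \emph{On the duality of moduli in arbitrary codimension}, arXiv:2007.03523.
\bibitem{R} K. Rajala, \emph{Extremal length and duality}, arXiv:2408.12027.
\bibitem{St} A. Steane, \emph{Multiple-particle interference and quantum error correction}, Proc. Roy. Soc. London Ser. A 452 (1996), 2551--2577.
\bibitem{Z1} W. P. Ziemer, \emph{Extremal length and conformal capacity}, Trans. Amer. Math. Soc. 126 (1967), 460--473.
\bibitem{Z2} W. P. Ziemer, \emph{Extremal length and $p$-capacity}, Michigan Math. J. 16 (1969), 43--51.
\end{thebibliography}

\end{document}
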